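\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}{\mathcal L}
\newcommand{\M}{\mathscr M}
\newcommand{\En}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title[Ruelle's theorem for repulsive long-range potentials]{Ruelle's theorem at all temperatures\\ for repulsive long-range potentials}
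\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For pair potentials decaying like $n^{-\alpha}$ with $1<\alpha\le2$, extensions of Ruelle's transfer operator theorem have relied on weak coupling or on ferromagnetic correlation inequalities. We show that neither is needed when the long-range part is repulsive. For the sum of an arbitrary H\"older potential and a repulsive pair potential of arbitrary strength, the Gibbs measure is unique on the line and on the half-line, it has Gaussian concentration, and the pressure is real analytic. We determine exactly when the transfer operator has an integrable eigenfunction, and exactly when it has a continuous one. This solves the eigenfunction problem for the antiferromagnetic Dyson model at every temperature and in every field.
\end{abstract}
\maketitle

\section{Introduction}

A one-dimensional system with short-range interactions has no phase transition. Ruelle \cite{Ru68,Ru78} made this precise by showing that the Gibbs measure is unique and that the transfer operator has a positive continuous eigenfunction, and Dobrushin \cite{Dob} proved that the pressure is analytic. For pair interactions of size $n^{-\alpha}$ these theorems require $\alpha>2$, so that the energy across a cut of the line is bounded. They cannot hold in general for $1<\alpha\le2$, because the ferromagnet then has a phase transition \cite{Dy,FS}.

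Van Enter, Fern\'andez, Makhmudov and Verbitskiy \cite{EFMV} constructed eigenfunctions for a broad class of long-range potentials, including the Dyson potentials of both signs. Their method rests on uniqueness together with Gaussian concentration, a combination which they call \emph{strong uniqueness} and which they obtain from Dobrushin's high-temperature condition. That restriction has since been lifted for ferromagnets, up to the critical point \cite{JOP,M2}, with tools that depend on all couplings being attractive.

In this paper we prove that a \emph{repulsive} long-range term never destroys strong uniqueness or analyticity, however strong it is and whatever H\"older potential it is added to. The short-range part may be strongly ferromagnetic, may involve many spins, and need have no symmetry. We then classify the eigenfunctions for all these potentials.

The starting point is that a repulsive interaction is a sum of squares of block charges. Take two independent copies of the system and exchange them to the right of a cut. Averaged over the position of the cut, this lowers the long-range energy by a sum of positive contributions, one from each length scale. The sum must stay bounded, so at most scales the charge fluctuations are too small for the interaction to matter. A second exchange argument shows that they are then too small at every large scale, uniformly in all external fields. The tail of the interaction can now be treated as a perturbation.

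The paper has the following structure.
\begin{itemize}
\item Sections \ref{sec:spec} and \ref{sec:known} introduce the potentials and recall earlier work.
\item Section \ref{sec:mainI} states the results on uniqueness, concentration and analyticity (Theorems \ref{A} and \ref{B}).
\item Section \ref{sec:mainII} states the classification of eigenfunctions (Theorem \ref{C}).
\item Section \ref{sec:dyson} applies these to the antiferromagnetic Dyson model and its relatives.
\item Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:final} some open questions.
\end{itemize}

\section{Basic notions I: Repulsive potentials and their specifications}\label{sec:spec}

Let $E$ be a finite alphabet, $X=E^{\Z}$ and $X_+=E^{\Z_+}$, with left shift $S$. For a function $\psi$ on $X_+$, let $\var_n\psi$ be the supremum of $|\psi(x)-\psi(x')|$ over pairs with the same first $n$ letters. For $0<\theta<1$, the space $\mathcal H_\theta$ of H\"older potentials has norm $\|\psi\|_\infty+\sup_n\theta^{-n}\var_n\psi$.

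\begin{defin}
A symmetric function $U:E\times E\to\R$ is \emph{repulsive} if
\[
\sum_{a,a'}v_av_{a'}U(a,a')\ge0\quad\text{whenever}\quad\sum_av_a=0 .
\]
\end{defin}

For a repulsive $U$ and a fixed letter $o$, the matrix $U(a,a')-U(a,o)-U(o,a')+U(o,o)$ is positive semidefinite. Hence
\begin{equation}\label{gram}
U(a,a')=\langle s(a),s(a')\rangle+u(a)+u(a')
\end{equation}
for some $s:E\to\R^E$ and $u:E\to\R$. We call $s(a)$ the \emph{charge} of $a$. We assume that $s$ is not constant, since otherwise $U$ couples no spins.

Throughout, $1<\alpha\le2$ and $J(n)=n^{-\alpha}$. We study the potentials
\begin{equation}\label{phi}
\phi(x)=\psi(x)-\beta\sum_{n\ge1}J(n)\,U(x_0,x_n),\qquad \psi\in\mathcal H_\theta,\quad\beta>0,\quad U\text{ repulsive}.
\end{equation}

By telescoping, $\psi=\sum_{n\ge1}\psi_n$, where $\psi_n$ depends on the first $n$ letters, is linear in $\psi$, and has norm $O(\theta^n)$. The translates of the $\psi_n$ and the pair terms form an absolutely summable interaction on $\Z$. Its Gibbs measures, and those of its restriction to a half-line, are defined by the DLR equations \cite{Geo}. The following class contains all the finite-volume measures that we need.

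\begin{defin}
Given $s$ and $b\ge1$, let $\M(b)$ consist of the probability measures on $E^\Lambda$, with $\Lambda$ a finite interval, whose weights are proportional to
\begin{equation}\label{class}
\exp\Big(\sum_{I\subset\Lambda}\Psi_I(x)+\sum_{i\in\Lambda}f_i(x_i)-\sum_{i<j\text{ in }\Lambda}J(j-i)\langle s(x_i),s(x_j)\rangle\Big).
\end{equation}
Here $I$ runs over intervals, $\Psi_I$ is a real function of $x_I$ with $\|\Psi_I\|_\infty\le be^{-|I|/b}$, and the one-site potentials $f_i:E\to\R$ are arbitrary.
\end{defin}

After $\beta$ has been absorbed into $U$, the Gibbs kernels of $\phi$ on all intervals, with free or arbitrary fixed boundary conditions, belong to one class $\M(b)$. Their one-site terms are bounded, so they can be included in $\Psi$.

Write $\delta_iF$ for the oscillation of $F$ in the coordinate $i$. A measure $P$ satisfies the \emph{Gaussian concentration bound} with constant $C$ if, for all continuous $F$,
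\begin{equation}\label{gcb}
P\big(e^{F-P(F)}\big)\le\exp\Big(C\sum_i(\delta_iF)^2\Big).
\end{equation}
This implies $\Var_PF\le2C\sum_i(\delta_iF)^2$.

\section{Basic notions II: Ruelle's theorem and long-range potentials}\label{sec:known}

The transfer operator of $\phi$ is $\La g(x)=\sum_{a\in E}e^{\phi(ax)}g(ax)$. Its spectral radius is $\lambda=e^{P(\phi)}$, where $P(\phi)$ is the pressure. Eigenfunctions will always be non-zero and belong to the eigenvalue $\lambda$. The probability measures with $\La^*\nu=\lambda\nu$ are the Gibbs measures on $\Z_+$ \cite{CLS}. The equilibrium states of $\phi$ are the restrictions to $X_+$ of the shift-invariant Gibbs measures on $\Z$ \cite[Theorem 15.39]{Geo}. The two are linked as follows.

\begin{prop}[{\cite[Proposition 3.1]{EFMV}}]\label{link}
Let $\La^*\nu=\lambda\nu$. If $h\ge0$ is an eigenfunction with $\nu(h)=1$, then $h\nu$ is an equilibrium state. If a shift-invariant probability measure is absolutely continuous with respect to $\nu$, then its density is an eigenfunction.
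\end{prop}

For $\alpha>2$ the potential \eqref{phi} has summable variations and a continuous eigenfunction exists \cite{Wal}. For $\alpha\le2$, the results of \cite{EFMV} give the Dyson potentials $\pm\beta\sum_nx_0x_nn^{-\alpha}$ an integrable eigenfunction, which is continuous if $\alpha>3/2$, provided that $\beta$ is small. For the ferromagnet below $\beta_c$, continuity is due to Johansson, \"Oberg and Pollicott \cite{JOP} and integrability to Makhmudov \cite{M2}; see \cite{Cont} for the necessity of square summable variations. The thresholds $3/2$ and $2$ also govern the product-type potentials of \cite{CDLS}, and Makhmudov \cite{M1} found that an external field lowers the regularity of the Dyson eigenfunction.

Less is known about repulsive interactions at low temperature. Kerimov \cite{Ker} proved uniqueness results for lattice gases with convex repulsion, and Papangelou \cite{Pap} treated particle systems on the real line. Biskup, Chayes and Kivelson \cite{BCK} showed that a repulsive tail rules out spontaneous magnetization in Ising models with short-range ferromagnetic couplings. For $\alpha\le2$ we know of no earlier all-temperature result on analyticity, concentration or eigenfunctions, even for the antiferromagnetic Dyson model in zero field.

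\section{Main results I: Absence of phase transitions}\label{sec:mainI}

The first theorem gives estimates that are uniform in the volume and, in its first two parts, in the external field.

\begin{mainthm}\label{A}
Fix $1<\alpha\le2$, $s$ and $b$.
\begin{itemize}
\item[(i)] All measures in $\M(b)$ satisfy \eqref{gcb} with a common constant.
\item[(ii)] For every $R$ there is $C_R$ such that, if $P\in\M(b)$ and $g,h$ depend on intervals of length at most $R$ at distance $n$ from each other, then
\[
|\cov_P(g,h)|\le C_R\|g\|_\infty\|h\|_\infty(1+n)^{-\alpha}.
\]
\item[(iii)] There is $t>0$, independent of $\Lambda$ and $\Psi$, with the following property. Take $f=0$ in \eqref{class}, replace $\Psi$ by a complex $\tilde\Psi$ with $\|\tilde\Psi_I-\Psi_I\|_\infty<te^{-|I|/b}$, and replace $J$ by $\tau^2J$ with $\tau\in\mathbb C$, $|\tau-1|<t$. Then the partition function is not zero.
\end{itemize}
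\end{mainthm}

\begin{mainthm}\label{B}
Let $\phi$ be any potential of the form \eqref{phi}.
\begin{itemize}
\item[(i)] There is exactly one Gibbs measure $\mu$ on $\Z$ and exactly one Gibbs measure $\nu$ on $\Z_+$. Uniqueness persists when arbitrary one-site potentials are added.
\item[(ii)] Both $\mu$ and $\nu$ satisfy the Gaussian concentration bound, and covariances of local functions at distance $n$ are $O(n^{-\alpha})$.
\item[(iii)] The measure $\mu$ is a $g$-measure: $\mu(x_0\mid x_1,x_2,\dots)$ has a positive continuous version.
\item[(iv)] The pressure is a real analytic function of $(\psi,\beta)\in\mathcal H_\theta\times(0,\infty)$.
\end{itemize}
\end{mainthm}

\section{Main results II: Eigenfunctions of the transfer operator}\label{sec:mainII}

Let $\mu_+$ be the restriction of $\mu$ to $X_+$. It is the unique equilibrium state of $\phi$. Whether eigenfunctions exist depends on $\alpha$ and on the mean interaction
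\[
\bar U(a)=\int U(x_0,a)\,d\mu(x).
\]

\begin{defin}
The potential $\phi$ is \emph{neutral} if $\bar U$ is constant on $E$.
\end{defin}

\begin{mainthm}\label{C}
Let $\phi$ be any potential of the form \eqref{phi}.
\begin{itemize}
\item[(i)] The operator $\La$ has an eigenfunction in $L^1(\nu)$ if and only if $\phi$ is neutral or $\alpha>3/2$. In that case $\mu_+$ and $\nu$ are equivalent and the eigenfunction is unique up to a constant factor. Otherwise $\mu_+$ and $\nu$ are mutually singular.
\item[(ii)] The operator $\La$ has a continuous eigenfunction if and only if $\phi$ is neutral and $\alpha>3/2$. In that case the eigenfunction $h$ with $\nu(h)=1$ is strictly positive, and for all $g\in C(X_+)$,
\[
\lambda^{-n}\La^ng\longrightarrow\nu(g)\,h\quad\text{uniformly.}
\]
\end{itemize}
\end{mainthm}

\section{Application: the antiferromagnetic Dyson model}\label{sec:dyson}

Let $E=\{-1,1\}$, $\beta>0$ and
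\[
\phi(x)=\psi_0(x)+\mathsf h\,x_0-\beta\sum_{n\ge1}\frac{x_0x_n}{n^\alpha},
\]
where $\psi_0$ is H\"older and invariant under the global spin flip. The choice $\psi_0=0$ is the antiferromagnetic Dyson model, whose ground states form a devil's staircase as $\mathsf h$ varies \cite{BB}. The choice $\psi_0=Kx_0x_1$ with $K>0$ is a model of stripe formation \cite{GLL}.

By Theorem \ref{B}, neither model has a phase transition, and the pressure is analytic in $(\beta,\mathsf h,K)$. Neutrality means zero magnetization. The magnetization vanishes at $\mathsf h=0$ by uniqueness, and it is strictly increasing in $\mathsf h$ by Lemma \ref{lower} below. Theorem \ref{C} therefore gives the following table, valid for every $\beta>0$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
eigenfunction & $1<\alpha\le3/2$ & $3/2<\alpha\le2$\\\hline
$\mathsf h=0$ & integrable, not continuous & continuous\\
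$\mathsf h\ne0$ & none in $L^1(\nu)$ & integrable, not continuous
\end{tabular}
\end{center}

The first row also describes the antiferromagnetic Potts chain, with $U(a,a')=\mathbf 1_{a=a'}$ and $\psi$ invariant under permutations of $E$. The second row describes the repulsive lattice gas, with $E=\{0,1\}$ and $U(a,a')=aa'$, which is never neutral. Finally, Theorem \ref{B}(iii) contrasts with the ferromagnet, whose low-temperature phases can fail to be $g$-measures \cite{BEEL}.

\section{Proofs of the main results}\label{sec:proofs}

Constants $c,C>0$ may change from line to line. They depend only on $E,s,\alpha,b$, and never on $\Lambda$, $f$ or the scale $L$ introduced below. Constants called $K$ may also depend on $L$ and $R$.

\subsection{Sums of squares and reference models}

For a finite interval $I\subset\Z$ let $Q_I=\sum_{i\in I\cap\Lambda}s(x_i)$. Put $c_1=0$ and $c_n=J(n-1)-2J(n)+J(n+1)>0$ for $n\ge2$. Then $J(n)=\sum_{m>n}(m-n)c_m$, so that
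\begin{equation}\label{squares}
\sum_{i<j}J(j-i)\langle s(x_i),s(x_j)\rangle=\frac12\sum_Ic_{|I|}|Q_I|^2-\frac12\Big(\sum_mmc_m\Big)\sum_{i\in\Lambda}|s(x_i)|^2 .
\end{equation}
The last sum consists of bounded one-site terms, which we absorb into $\Psi$. Write $\bar c_n=\sum_{m>n}c_m$. As $n\to\infty$,
\begin{equation}\label{asym}
c_n\sim\alpha(\alpha+1)n^{-\alpha-2},\qquad\bar c_n\sim\alpha n^{-\alpha-1}.
\end{equation}
Since $\alpha>1$, we can fix $\kappa>0$ with $(1+\kappa)^3<(\alpha+1)/2$.

Let $L$ be a large power of two. A sequence $c'$ with $c'_1=0$ is \emph{$L$-admissible} if
\[
c'_n\ge c_n\ \ (n\le L),\qquad c'_n=0\ \ (n>L),\qquad\bar c'_n\le(1+\kappa)\bar c_n\ \ (n\ge1).
\]
A \emph{reference model of range $L$} is a measure of the form \eqref{class} in which the pair energy is replaced by $\frac12\sum_Ic'_{|I|}|Q_I|^2$, with $c'$ admissible. The central estimate of the paper is the following.

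\begin{prop}\label{central}
There is $c>0$ such that for every $\delta>0$ and all sufficiently large $L$, every reference model of range $L$ satisfies
\[
|\cov(Q_I^a,Q_{I'}^{a'})|\le\delta L^\alpha e^{-c\dist(I,I')/L}
\]
for all intervals with $|I|,|I'|\le L$ and all coordinates $a,a'$ of the charge.
\end{prop}

Blocks of length $L$ are coupled with strength $L^{-\alpha}$, so a bound $CL^\alpha$ would be borderline. The arbitrarily small factor $\delta$ is what will allow us to restore the tail.

\subsection{Two replicas: proof of Proposition \ref{central}}

We use duplicate variables, as in \cite{Per}. Bounding the cost of a flip on a half-line is the device behind energy--entropy arguments in one dimension \cite{BLP,SS}.

Let $(x,x')$ be two independent samples of a reference model, with joint law $\PP$ and expectation $\E$. Put $D_I=Q_I(x)-Q_I(x')$, so that $\cov(Q^a_I,Q^{a'}_{I'})=\frac12\E D_I^aD_{I'}^{a'}$. The pair energy of the two replicas is
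\[
\frac14\sum_Ic'_{|I|}\big(|Q_I(x)+Q_I(x')|^2+|D_I|^2\big).
\]
The \emph{cut} $y\in\Z$ is the gap between the sites $y-1$ and $y$. The \emph{swap} $\sigma_y$ exchanges $x_i$ and $x_i'$ for all $i\ge y$. Swaps commute, and they preserve the one-site terms and the sums $Q_I(x)+Q_I(x')$. If $y$ is interior to $I$, it splits $I$ into $I^-$ and $I^+$, and $\sigma_y$ lowers $|D_I|^2$ by $4\langle D_{I^-},D_{I^+}\rangle$. So $\sigma_y$ lowers the pair energy by
\[
W_y=\sum_{I:\ y\text{ interior to }I}c'_{|I|}\langle D_{I^-},D_{I^+}\rangle .
\]
It changes the $\Psi$-terms by at most $C$. Let $W_y^{>q}$ be the part of $W_y$ that comes from intervals with $|I|>q$.

Call a positive summable function $\omega$ on $\Z$ \emph{slow} if $\omega_y\le(1+\kappa)\omega_{y'}$ whenever $|y-y'|\le L$, and write $\omega_I=\omega_{\min I}$. In this subsection the scales $\ell$ and $q$, and the index $n$ of $\En_n$, run over the powers of two up to $L$. Define
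\begin{gather*}
O_\ell(y)=\ell^{-\alpha}\max\{|D_I|^2:I\subset[y-\ell,y+\ell)\},\qquad\cN(y)=\sum_\ell O_\ell(y),\\
\En_n=n^{-\alpha-1}\sum_{|I|\le n}\omega_I|D_I|^2 .
\end{gather*}
Grouping the intervals according to their dyadic length gives
\begin{equation}\label{Wbound}
|W_y^{>q}|\le C\sum_{\ell>q}O_\ell(y),\qquad|W_y|\le C\cN(y),\qquad\En_n\le C\sum_y\omega_yO_n(y).
\end{equation}

\begin{lem}\label{positive}
Let $\omega$ be slow and let $q$ be at least a suitable constant $q_0$. For every pair $(x,x')$,
\begin{align}
\sum_y\omega_yO_\ell(y)&\le C\sum_{n\le\ell}(n/\ell)^{(\alpha-1)/2}\En_n,\label{morrey}\\
c\sum_{n>q}\En_n&\le\sum_y\omega_yW_y^{>q}+C\En_q,\label{pos}\\
c\sum_y\omega_y\cN(y)&\le\sum_y\omega_yW_y+C\sum_y\omega_y.\label{pos2}
\end{align}
\end{lem}

\begin{proof}
The first bound is a chaining estimate, and it is trivial for $\ell=1$. Let $\gamma(t)=\sum_{i<t}D_{\{i\}}$, and let $\gamma_n(t)$ be the average of $\gamma$ over $[t,t+n)$. Put $e_n=n^{-2}\sum|D_I|^2$, the sum running over the intervals of length at most $n$ in $[y-3\ell,y+3\ell)$. For $t,t'\in[y-\ell,y+\ell]$, Jensen's inequality gives $|\gamma_n(t)-\gamma_{n/2}(t)|^2\le Ce_n$ if $2\le n\le\ell$. It also gives $|\gamma_{\ell/2}(t)-\gamma_{\ell/2}(t')|^2\le Ce_\ell$ if $|t-t'|\le\ell/2$. Telescoping from $\gamma_1=\gamma$ and using the Cauchy--Schwarz inequality, we get
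\[
\ell^\alpha O_\ell(y)\le C\Big(\sum_{n\le\ell}\sqrt{e_n}\Big)^2\le C\sum_{n\le\ell}(\ell/n)^{(\alpha-1)/2}e_n .
\]
Since $\sum_y\omega_ye_n\le C\ell n^{\alpha-1}\En_n$, this proves \eqref{morrey}.

Next use $2\langle D_{I^-},D_{I^+}\rangle=|D_I|^2-|D_{I^-}|^2-|D_{I^+}|^2$. An interval of length $m$ occurs once as $I^-$ and once as $I^+$ for each length $|I|>m$. Hence $2\sum_y\omega_yW_y^{>q}$ is a linear combination of the $|D_I|^2$. For $|I|=m\in(q,L]$ the coefficient is
\[
c'_m\sum_{y\text{ interior}}\omega_y-(\omega_{\min I}+\omega_{\max I+1})\bar c'_m\ \ge\ \omega_I\Big(\frac{(m-1)c_m}{1+\kappa}-2(1+\kappa)^2\bar c_m\Big).
\]
By \eqref{asym} and the choice of $\kappa$, this is at least $c\,\omega_Im^{-\alpha-1}$ when $q_0$ is large. For $m\le q$ the coefficient is at least $-C\omega_Iq^{-\alpha-1}$. This gives \eqref{pos}.

For \eqref{pos2}, sum \eqref{morrey} over $\ell$ and apply \eqref{pos} with $q=q_0$. The scales up to $q_0$ contribute $O(\sum_y\omega_y)$.
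\end{proof}

\begin{lem}\label{apriori}
For every slow $\omega\le1/(2L)$,
\begin{equation}\label{star}
\E\exp\Big(c\sum_y\omega_y\cN(y)\Big)\le\exp\Big(C\sum_y\omega_y\Big).
\end{equation}
Consequently $\E\exp\big(cL^{-1}\sum_{y\in B}\cN(y)\big)\le e^{C(1+|B|/L)}$ for every interval $B$, and $\E\,O_L(y)^2\le C$ for every $y$.
\end{lem}

\begin{proof}
Let $Y$ be a finite set of cuts at mutual distances at least $L$. Swapping at all of them multiplies the weight by at least $\exp\sum_{y\in Y}(W_y-C)$. The composite swap is a bijection, so
\[
\E\exp\sum_{y\in Y}(W_y-C)\le1 .
\]
Now choose $Y$ at random. Partition $\Z$ into blocks of length $L$ and keep either the even or the odd ones, with equal probability. In each kept block select at most one cut, taking $y$ with probability $2\omega_y$. Then $y\in Y$ with probability $\omega_y$, and Jensen's inequality gives $\E\exp\sum_y\omega_y(W_y-C)\le1$. With \eqref{pos2} this proves \eqref{star}.

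The second claim follows by taking $\omega_y=(2L)^{-1}(1+\kappa)^{-\dist(y,B)/L}$. The third follows from the second, since $O_L(y)\le2L^{-1}\sum_{y'\in[y-L,y+L)}O_L(y')$.
\end{proof}

\begin{lem}\label{decay}
If $L$ is large and $|I|,|I'|\le L$, then $|\E D_I^aD_{I'}^{a'}|\le CL^\alpha e^{-c\dist(I,I')/L}$.
\end{lem}

\begin{proof}
Put $F=D_I^aD_{I'}^{a'}$, so that $\E F^2\le CL^{2\alpha}$ by Lemma \ref{apriori}. Suppose that $k$ blocks $B_1,\dots,B_k$ of length $L$, separated by gaps of length $L$, lie between $I$ and $I'$. Choose cuts $y_j\in B_j$. Each swap $\sigma_{y_j}$ changes the sign of $F$.

We first isolate the long $\Psi$-terms. After adding constants we may assume that $\Psi_H\ge0$. For each interval $H$ with $|H|>L$ write
\[
e^{\Psi_H(x)+\Psi_H(x')}=1+\big(e^{\Psi_H(x)+\Psi_H(x')}-1\big),
\]
and call $H$ \emph{open} when the second term is chosen. Given $(x,x')$, intervals are open independently, with probabilities at most $Ce^{-|H|/b}$. Call $B_j$ \emph{free} if no open interval meets it. An open $H$ meets at most $3|H|/L$ of the blocks. So, for large $L$, the number $n_*$ of non-free blocks satisfies $\E e^{8n_*}\le e^k$, and $\PP(n_*>k/4)\le e^{-k}$.

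Condition on the set of open intervals. The swaps at the cuts in free blocks then change the weight by separate factors $e^{2\vartheta_{y_j}}$, where $|\vartheta_y|\le C(1+\cN(y))$ by \eqref{Wbound}. Average over the group that these swaps generate, using
\[
\frac{\sum_Y(-1)^{|Y|}\prod_{y\in Y}e^{2\vartheta_y}}{\sum_Y\prod_{y\in Y}e^{2\vartheta_y}}=\prod_y(-\tanh\vartheta_y),
\]
where $Y$ runs over the subsets of these cuts. This gives $|\E F|\le\E\big(|F|\prod_{j\text{ free}}\tanh|\vartheta_{y_j}|\big)$. Next average each $y_j$ uniformly over $B_j$. By concavity of $\tanh$,
\[
|\E F|\le\E\Big(|F|\prod_{j\text{ free}}\tanh(C+CN_j)\Big),\qquad N_j=\frac1L\sum_{y\in B_j}\cN(y).
\]
By Lemma \ref{apriori}, $\sum_jN_j\le Ck$ outside an event of probability $e^{-k}$. So, with probability at least $1-2e^{-k}$, a quarter of the blocks are free and have $N_j\le2C$. The product is then at most $e^{-ck}$, and the Cauchy--Schwarz inequality finishes the proof.
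\end{proof}

Inequality \eqref{star} says that the fluctuations, summed over all scales, are bounded. The next lemma shows that they are small at the top scale. The idea is to replace one cut by a corridor of many cuts. The corridor screens the small scales, after which a swap cannot lower the large-scale energy on average.

\begin{lem}\label{small}
As $L\to\infty$, $L^{-\alpha}\E|D_I|^2\to0$, uniformly over reference models of range $L$ and intervals with $|I|\le L$.
\end{lem}

\begin{proof}
Consider any sequence of models and intervals with $L\to\infty$. Let $\omega_y$ be proportional to $(1+\kappa)^{-\dist(y,I)/L}$, with $\sum_y\omega_y=1$, and write $[F]=\sum_y\omega_y\E F(y)$. A constant multiple of $\omega$ can be used in \eqref{star}, so $[\cN]\le C$. Passing to a subsequence, we may assume that $[O_{L2^{-j}}]\to a_j$ for every $j\ge0$. Then $\sum_ja_j\le C$. Since $\E|D_I|^2\le CL^\alpha[O_L]$, it suffices to prove that $a_0=0$.

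Fix integers $j_0,k,m$ with $m>j_0$ and $2^m\ge k$, and put $q=L2^{-m}$.

\emph{Step 1: a corridor.} Given $y$, consider the cuts $y_t=y+tq$ for $0\le t<k$. For a set $Y$ of these cuts, let $\sigma_Y$ be the composite swap. Let
\[
\cU=\frac14\sum_{|H|>q}c'_{|H|}|D_H|^2-\sum_{|H|>q}\big(\Psi_H(x)+\Psi_H(x')\big).
\]
Every other term of the energy is either invariant under swaps or has at most one $y_t$ in its interior. So the weight of $\sigma_Y(x,x')$, as a function of $Y$, is proportional to $\pi(Y)e^{-\cU\circ\sigma_Y}$. Here $\pi(Y)\propto\prod_{y_t\in Y}e^{2\vartheta_t}$ is a product probability, with $|\vartheta_t|\le C(1+\cN(y_t))$.

Tilting a probability by $e^{-\cU}$ lowers the mean of $\cU$. Averaging over the group of the $\sigma_Y$, we therefore obtain
\begin{equation}\label{tilt}
\E\,\cU\le\E\sum_Y\pi(Y)\,\cU\circ\sigma_Y .
\end{equation}

\emph{Step 2: the effect of the swaps.} The $\Psi$-part of $\cU$ changes by at most $Ck\sum_{n>q}ne^{-n/b}$, which is $o(1)$. Let $H$ be an interval with some $y_t$ in its interior. Write $D_H=D^-+D^0+D^+$ for the contributions of the sites to the left of $y_0$, between $y_0$ and $y_{k-1}$, and to the right of $y_{k-1}$. The map $\sigma_Y$ fixes $D^-$ and multiplies $D^+$ by $(-1)^{|Y|}$. Both before and after the swap,
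\[
|D^0|\le M:=q^{\alpha/2}\sum_tO_q(y_t)^{1/2}.
\]
So $|D_H|^2$ changes by $2((-1)^{|Y|}-1)\langle D^-,D^0+D^+\rangle+O\big(M(M+|D^-|+|D^+|)\big)$. The sum of $c'_{|H|}\langle D^-,D^0+D^+\rangle$ over $|H|>q$ is $W_y^{>q}$. Thus \eqref{tilt} gives
\begin{equation}\label{corridor}
\E W_y^{>q}\le\E\big(\Theta_y|W_y^{>q}|\big)+C\,\E\mathcal R_y+o(1),
\end{equation}
uniformly in $y$, where
\[
\Theta_y=\prod_t\tanh|\vartheta_t|,\qquad\mathcal R_y=\sum_Hc'_{|H|}M(M+|D^-|+|D^+|),
\]
and the sum runs over the intervals just considered that have $|H|>q$.

\emph{Step 3: the two errors.} The intervals with $\ell/2<|H|\le\ell$ carry total coefficient at most $Ck\ell^{-\alpha}$ in $\mathcal R_y$. For these, $|D^-|^2\le\ell^\alpha O_\ell(y_0)$ and $|D^+|^2\le\ell^\alpha O_\ell(y_{k-1})$. Since $kq\le L$, a shift from $y$ to $y_t$ changes $\omega$ by a bounded factor. Using $[O_\ell]\le C$ and the Cauchy--Schwarz inequality, we get
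\[
[\mathcal R]\le Ck^3\sum_{\ell>q}(q/\ell)^{\alpha/2}[O_q]^{1/2}\le Ck^3[O_q]^{1/2}.
\]

By concavity, $\Theta_y\le\tanh^k\big(k^{-1}\sum_t|\vartheta_t|\big)$, and $\big[k^{-1}\sum_t|\vartheta_t|\big]\le C$. Markov's inequality yields
\[
[\Theta]\le\epsilon_k:=\inf_{T>0}\big(C/T+\tanh^kT\big),\qquad\text{and}\quad\epsilon_k\to0\ \text{ as }k\to\infty .
\]
Now bound $|W_y^{>q}|$ by \eqref{Wbound}. For $j\le j_0$ use $O_{L2^{-j}}\le2^{j\alpha}O_L$ and $\E O_L^2\le C$. For $j>j_0$ use $\Theta\le1$. This gives
\[
\big[\Theta|W^{>q}|\big]\le C2^{j_0\alpha}\epsilon_k^{1/2}+C\sum_{j_0<j<m}[O_{L2^{-j}}].
\]

\emph{Step 4: conclusion.} By \eqref{morrey}, \eqref{pos} and the bound $\E\En_n\le C[O_n]\le C$,
\[
c\,[O_L]\le[W^{>q}]+C[O_q]+C2^{-m(\alpha-1)/2}.
\]
Insert \eqref{corridor} and Step 3, and let $L\to\infty$. The result is
\[
c\,a_0\le2^{j_0\alpha}\epsilon_k^{1/2}+\sum_{j>j_0}a_j+k^3a_m^{1/2}+2^{-m(\alpha-1)/2}.
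\]
Let first $m\to\infty$, then $k\to\infty$, then $j_0\to\infty$. Since $\sum_ja_j<\infty$, we find $a_0=0$.
\end{proof}

By Lemma \ref{small} and the Cauchy--Schwarz inequality, all the covariances in Proposition \ref{central} are $o(L^\alpha)$. The geometric mean of this bound and the bound of Lemma \ref{decay} proves the proposition. \qed

\subsection{Two perturbation lemmas}

The first lemma is a form of the classical theory for exponentially decaying interactions. We include the proof because we need uniformity in the one-site weights.

\begin{lem}\label{chain}
Fix $b'$ and $R$. Consider weights $\prod_ip_i(x_i)\exp\sum_I\Psi_I$ on $E^\Lambda$, where the $p_i$ are probability vectors and $\Psi$ is real with $\|\Psi_I\|_\infty\le b'e^{-|I|/b'}$. Let complex data satisfy $|\tilde p_i-p_i|\le\epsilon$ and $\|\tilde\Psi_I-\Psi_I\|_\infty\le\epsilon e^{-|I|/b'}$. There is $K=K(b',R,E)$ such that the following hold for $\epsilon\le1/K$.
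\begin{itemize}
\item[(a)] The complex partition function is not zero.
\item[(b)] Let $g,h$ have norm at most one and depend on intervals of length at most $R$ at distance $n$. The complex expectation of $g$ is bounded by $K$, and the complex covariance of $g$ and $h$ by $Ke^{-n/K}$. They differ from their values for the real data by at most $K\epsilon$ and $K\epsilon e^{-n/K}$, respectively.
\item[(c)] The real measure satisfies \eqref{gcb} with constant $K$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Lambda=[1,N]$, $\theta=e^{-1/b'}$ and $|g|_\theta=\sup_{k\ge0}\theta^{-k}\var_kg$. Sum out the spins from the left. That is, put $u_1=0$ and define $u_{i+1}$, a function of $(x_{i+1},\dots,x_N)$, by
\[
e^{u_{i+1}(x)}=\sum_ap_i(a)\exp\Big(u_i(ax)+\sum_{\min I=i}\Psi_I(ax)\Big).
\]
The partition function is $e^{u_{N+1}}$. For real data, induction gives $|u_i|_\theta\le K$.

The derivative of the map $u_i\mapsto u_{i+m}$ is a Markov operator $\Pi g(x)=\sum_{a\in E^m}p(a\mid x)g(ax)$. If $x$ and $x'$ share their first $k$ letters, then
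\begin{equation}\label{ratio}
p(a\mid x)\ge e^{-K\theta^k}p(a\mid x'),
\end{equation}
with $K$ independent of $m$. Hence $\var_k\Pi g\le\var_{k+m}g+(1-e^{-K\theta^k})\var_0g$. It follows that, for a small $\eta$ and a large $m$, every such $\Pi$ is a uniform strict contraction for the seminorm $\var_0g+\eta|g|_\theta$.

The $m$-step maps are holomorphic in $u_i$ and in the data, with bounded derivatives, on a neighbourhood of fixed size of the real values. By induction, for small $\epsilon$ the complex $\tilde u_i$ exist and stay within $K\epsilon$ of $u_i$ modulo constants, and the complex operators $\tilde\Pi$ are still uniform contractions. This proves (a).

The operators $\tilde\Pi$ are the complex conditional expectations. So expectations are bounded by $K$ times the H\"older norm. Moreover, if $g$ lies to the left of $h$, then the conditional expectation of $g$ given the sites from the support of $h$ onwards is within $Ke^{-n/K}$ of a constant in that norm. This gives the first two bounds in (b). The other two follow from the Schwarz lemma on the complex line through the real and the complex data.

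For (c), sample the spins from right to left. Given two histories that differ only at the site $i$, couple the subsequent spins maximally, one at a time. By \eqref{ratio}, the spins at $i-n$ disagree with probability at most $Ke^{-n/K}$; this is the coupling of \cite{BFG}. The martingale increment of $F$ at $i$ is then at most $K\sum_{n\ge0}e^{-n/K}\delta_{i-n}F$. Azuma's and Young's inequalities give \eqref{gcb}, as in \cite{CCKR}.
\end{proof}

The second lemma says that certain complex Gaussian averages are true averages. Its proof follows the characteristics of Polchinski's equation; see \cite{BK,BBD} for this approach to renormalization.

\begin{lem}\label{gauss}
Let $z=(z_e)$ be finitely many independent centred Gaussian variables with variances $v_e>0$, and let $\eta_e>0$. Let $V$ be holomorphic on the tube $T=\{\zeta:|\im\zeta_e|<2v_e\eta_e\text{ for all }e\}$, with bounded first and second derivatives, and suppose that $|\im\partial_eV|\le\eta_e$ on $T$. Then $\mathsf Ee^{V(z)}\ne0$. Moreover, for every bounded holomorphic $F$ on $T$, the ratio $\mathsf E[Fe^V]/\mathsf E[e^V]$ lies in the closed convex hull of $F(T)$.
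\end{lem}

\begin{proof}
For $0\le t\le1$ let $T_t=\{|\im\zeta_e|<(2-\frac32t)v_e\eta_e\}$, and put
\[
Z_t(\zeta)=\mathsf E\,e^{V(\zeta+\sqrt tz)},\qquad F_t(\zeta)=Z_t(\zeta)^{-1}\,\mathsf E\,(Fe^V)(\zeta+\sqrt tz).
\]
We show that $Z_t\ne0$ on $T_t$ and that $F_t(T_t)$ lies in the hull, for every $F$. We advance $t$ in steps of a fixed size.

Suppose that the claim holds at $t_0$. Apply it to $F=\partial_eV$ and to $F=\partial_e\partial_{e'}V+\partial_eV\partial_{e'}V$. This shows that $V_{t_0}=\log Z_{t_0}$ satisfies $|\im\partial_eV_{t_0}|\le\eta_e$ on $T_{t_0}$, and that its first two derivatives are bounded independently of $t_0$. By the semigroup property, uniformly on $T_{t_0}$,
\[
Z_t/Z_{t_0}=1+O(\sqrt{t-t_0}),\qquad\partial_eV_t=\partial_eV_{t_0}+O(\sqrt{t-t_0}).
\]
So, for $t-t_0$ below a fixed size, $Z_t\ne0$ and $|\im\partial_eV_t|\le\frac32\eta_e$ on $T_{t_0}$. The function $F_t$ and the first two derivatives of $V_t$ are bounded there.

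Starting from a point of $T_t$, solve
\[
d\zeta_e=v_e\,\partial_eV_{t-\sigma}(\zeta)\,d\sigma+\sqrt{v_e}\,dB_e,\qquad0\le\sigma\le t-t_0,
\]
with independent real Brownian motions $B_e$. The imaginary part of $\zeta_e$ moves at speed at most $\frac32v_e\eta_e$, so the solution stays in $T_{t_0}$. Since
\[
\partial_tF_t=\sum_ev_e\big(\tfrac12\partial_e^2F_t+\partial_eV_t\,\partial_eF_t\big),
\]
It\^o's formula shows that $F_{t-\sigma}(\zeta(\sigma))$ is a bounded martingale. Hence every value of $F_t$ on $T_t$ is an average of values of $F_{t_0}$ on $T_{t_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

We write the model as a Gaussian mixture of reference models in external fields. The use of such mixtures, together with covariance bounds that are uniform in the field, comes from \cite{BaBo,EKZ}.

It suffices to treat the energy \eqref{squares} restricted to intervals of length at most $N$, with bounds independent of $N$. Indeed, (i) and (ii) pass to the limit $N\to\infty$ by continuity, and (iii) does so by Hurwitz's theorem.

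\emph{Step 1: the mixture.} Let $\rho\ge2$ be a power of two and $\ell=L/\rho$. Divide every interval $H$ with $L<|H|\le N$, from left to right, into $k_H=\lfloor|H|/\ell\rfloor$ \emph{pieces}. All pieces have length $\ell$ except the last, whose length lies in $[\ell,2\ell)$. Summing over the pieces and over unordered pairs of pieces, we have
\[
|Q_H|^2=k_H\sum_I|Q_I|^2-\sum_{\{I,I'\}}|Q_I-Q_{I'}|^2 .
\]
Let $e$ run over the triples $(H,\{I,I'\},a)$, where $H$ meets $\Lambda$ and $a$ is a coordinate. Put $v_e=c_{|H|}$ and $Y_e=Q_I^a-Q_{I'}^a$. Then
\[
\frac12\sum_{|H|\le N}c_{|H|}|Q_H|^2=\frac12\sum_Ic'_{|I|}|Q_I|^2-\frac12\sum_ev_eY_e^2 .
\]
Here $c'-c\mathbf 1_{[1,L]}$ is non-negative and supported in $[\ell,2\ell)$, with total mass at most
\[
\ell^{-2}\sum_{m>L}m^2c_m\le C\rho^{1-\alpha}\ell^{-\alpha-1}.
\]
By \eqref{asym} we can fix $\rho$, independently of $L$, so that $c'$ is $L$-admissible.

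For Gaussian variables $z_e$ of variances $v_e$, and any complex $\tau$,
\[
\exp\Big(\frac{\tau^2}2\sum_ev_eY_e^2\Big)=\mathsf E\exp\Big(\tau\sum_ez_eY_e\Big).
\]
For real $z$ the sum $\sum_ez_eY_e$ is a sum of one-site potentials. So, for real data and $\tau=1$, adding it to the exponent produces a reference model $P_z$ of range $L$. Let $V(z)$ be the logarithm of its partition function. The partition function of the full model is $\mathsf Ee^{V(z)}$, and $\partial_e\partial_{e'}V=\cov_{P_z}(Y_e,Y_{e'})$.

\emph{Step 2: the Hessian is small.} Let $w$ be either the constant $1$ or the function $w(y)=(1+|y-y_0|/L)^{-\alpha}$, for some $y_0$. Put $w(I)=w(\min I)$ and $w_e=w(I)+w(I')$. We claim that, for every interval $I_0$ with $|I_0|\le L$,
\begin{equation}\label{weight}
\sum_ev_ew_e\big(e^{-c\dist(I_0,I)/L}+e^{-c\dist(I_0,I')/L}\big)\le CL^{-\alpha}w(I_0).
\end{equation}
Pieces have lengths between $\ell$ and $L$. So a sum over the pieces of $H$ is at most $C/\ell$ times the corresponding sum over its sites. Also $\sum_{H\ni y,y'}c_{|H|}\le C(L+|y-y'|)^{-\alpha}$, where the sum is over $|H|>L$. The left side of \eqref{weight} is therefore at most
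\[
C\ell^{-2}\sum_{y,y'}(L+|y-y'|)^{-\alpha}\big(w(y)+w(y')\big)e^{-c\dist(y,I_0)/L}.
\]
As $\alpha>1$, we have $\sum_{y'}(L+|y-y'|)^{-\alpha}w(y')\le CL^{1-\alpha}w(y)$. The remaining sum over $y$ is at most $CLw(I_0)$, and \eqref{weight} follows.

Combine \eqref{weight} with Proposition \ref{central}. Choosing $\delta$ small and then $L$ large, we obtain, for all real $z$,
\begin{equation}\label{hess}
\sum_{e'}|\cov_{P_z}(Y_e,Y_{e'})|\,v_{e'}w_{e'}\le w_e/8 .
\end{equation}
From now on $L$ is fixed. Lemma \ref{chain} applies to the reference models, with some $b'=b'(L)$ and any $R\ge L$. The estimate \eqref{weight} remains true, with a constant $K$ on the right, if the decay rate $c/L$ is replaced by $1/K$.

\emph{Step 3: proof of (i).} Put $\xi_e=z_e/\sqrt{v_e}$. By \eqref{hess} with $w=1$ and Schur's test, the Hessian of $V$ in the variables $\xi$ has operator norm at most $1/8$. The full measure is the mixture of the $P_z$ with density proportional to $\exp(V-|\xi|^2/2)$. The Hessian of $|\xi|^2/2-V$ is at least $7/8$.

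Write $\|\delta F\|^2=\sum_i(\delta_iF)^2$. The derivative of $G(\xi)=P_z(F)$ in a unit direction is the covariance of $F$ with a variable of variance at most $1/8$. By Lemma \ref{chain}(c), $G$ is Lipschitz with constant $K\|\delta F\|$. Under a density $e^{-\Phi}$ with $\operatorname{Hess}\Phi\ge1/2$, every Lipschitz function satisfies $\mathsf Ee^{G-\mathsf EG}\le\exp(\operatorname{Lip}(G)^2)$ \cite{Led}. Applying Lemma \ref{chain}(c) conditionally on $z$, and then this inequality, proves (i).

\emph{Step 4: proof of (ii) and (iii).} Let $t>0$ be small. We treat two complex perturbations together.
\begin{itemize}
\item For (iii), take $\tilde\Psi$ and $\tau$ as in the statement, and $w=1$.
\item For (ii), take $\tau=1$ and multiply the weights by $e^{itg}$, where $g$ is real and $\|g\|_\infty\le1$. Centre $w$ at a site of the support of $g$.
\end{itemize}
Let $T=\{|\im z_e|<2\eta v_ew_e\}$, where $\eta=K_1t$ and $K_1$ will be chosen large. For $z\in T$ write $\sum_ez_eY_e=\sum_i\langle h_i,s(x_i)\rangle$. By \eqref{weight}, $|\im h_i|\le K\eta$.

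We check that the complex reference data at $z$ are, after normalization, within $\epsilon=K(t+\eta)$ of the real data at $\re z$. Only the one-site weights for $\tau\ne1$ need comment, since $\re h_i$ is unbounded. In that case $f=0$. Let $a_*$ maximize $\langle\re h_i,s(a)\rangle$, and divide the weights at $i$ by the weight of $a_*$. The claim then follows because $|e^{-\tau r}-e^{-r}|\le C|\tau-1|$ uniformly in $r\ge0$.

By Lemma \ref{chain}, the logarithm $V$ of the complex reference partition function is holomorphic on $T$, with bounded first and second derivatives. By Lemma \ref{chain}(b), \eqref{weight} and \eqref{hess},
\[
\sum_{e'}|\partial_e\partial_{e'}V|\,v_{e'}w_{e'}\le(1/8+K\epsilon)w_e\le w_e/4\quad\text{on }T,
\]
once $t$ is small in terms of $K_1$. At real $z$ we have $|\im\partial_eV|\le K_0tw_e$, with $K_0$ independent of $K_1$. For (iii) this is part of Lemma \ref{chain}(b). For (ii) it follows by integrating, with respect to $t$, the exponentially decaying covariance of $Y_e$ and $g$.

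Take $K_1=2K_0$ and integrate the Hessian from $\re z$ to $z$. We find
\[
|\im\partial_eV|\le K_0tw_e+\eta w_e/2=\eta w_e\quad\text{on }T .
\]
So Lemma \ref{gauss} applies with $\eta_e=\eta w_e$. This proves (iii).

For (ii), let $h$ be real with $\|h\|_\infty\le1$, and let $F(z)$ be its complex reference expectation. Integrate its covariances with $g$ and with the $Y_e$, as above. This gives $|\im F|\le Kt(1+n)^{-\alpha}$ on $T$. By Lemma \ref{gauss}, the same bound holds for
\[
\im\frac{P(he^{itg})}{P(e^{itg})}=t\cov_P(g,h)+O(t^2).
\]
Dividing by $t$ and letting $t\to0$ proves (ii). \qed

\subsection{Proof of Theorem \ref{B}}

Work on $\Z$ or on a half-line, with arbitrary additional one-site potentials. Let $g$ be local, and let $\Lambda$ be an interval containing all sites within distance $n$ of the origin.

Compare two boundary conditions on $\Lambda$, one of which may be free. The one-site potentials at $j$ differ by at most $C(1+d_j)^{1-\alpha}$, where $d_j$ is the distance from $j$ to the sites outside $\Lambda$. The terms $\Psi_I$ differ only for intervals adjacent to those sites, and there are at most two such intervals of each length. Interpolate linearly between the two sets of data, which keeps us in $\M(b)$. By Theorem \ref{A}(ii), for any fixed $R$ and large $n$, the two expectations of $g$ differ by at most
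\[
C_g\sum_{j\in\Lambda}(1+|j|)^{-\alpha}(1+d_j)^{1-\alpha}+C_{g,R}\,n^{-\alpha}+C_g\sum_{m>R}e^{-m/b}.
\]
This tends to zero when $n\to\infty$ and then $R\to\infty$. So the Gibbs kernels converge, uniformly in the boundary condition, to a unique Gibbs measure. The limit inherits the bounds of Theorem \ref{A}(i) and (ii). This proves (i) and (ii).

Given $x_1,x_2,\dots$, the conditional law of $\mu$ is a Gibbs measure on $(-\infty,0]$. The estimate above is uniform in $x_1,x_2,\dots$. So $\mu(x_0\mid x_1,x_2,\dots)$ is a uniform limit of continuous functions that are bounded away from zero, which proves (iii).

By Theorem \ref{A}(iii), every real point $(\psi,\beta)$ has a complex neighbourhood on which none of the free partition functions $Z_{[1,n]}$ vanishes. The additive part of \eqref{gram} contributes only bounded one-site terms here. The functions $n^{-1}\log Z_{[1,n]}$ are holomorphic, their real parts are uniformly bounded above, and they converge to the pressure at real points. By the Borel--Carath\'eodory and Vitali theorems they converge to a holomorphic function near $(\psi,\beta)$. This proves (iv). \qed

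\subsection{Proof of Theorem \ref{C}}

We absorb $\beta$ into $U$ and put $r_j=\sum_{n>j}J(n)\asymp(1+j)^{1-\alpha}$. Thus $\sum_jr_j=\infty$, while $\sum_jr_j^2<\infty$ exactly when $\alpha>3/2$. For a family $g=(g_j)$ of one-site potentials write $\|g\|^2=\sum_j(\osc g_j)^2$.

\begin{lem}\label{lower}
If $P\in\M(b)$ has $f=0$, then $c\|g\|^2\le\Var_P\big(\sum_jg_j(x_j)\big)\le C\|g\|^2$.
\end{lem}

\begin{proof}
The upper bound follows from Theorem \ref{A}(i). Let $F=\sum_jg_j(x_j)$ and
\[
G=\sum_j\big(g_j(x_j)-P(g_j\mid x_{\Lambda\setminus\{j\}})\big).
\]
The one-site conditional probabilities are bounded below, so
\[
\cov(F,G)=\sum_jP\big(\Var(g_j\mid x_{\Lambda\setminus\{j\}})\big)\ge c\|g\|^2 .
\]
Moreover $\delta_kG\le C\sum_j(1+|j-k|)^{-\alpha}\osc g_j$. Hence $\Var G\le C\|g\|^2$, by Theorem \ref{A}(i) and Young's inequality. The Cauchy--Schwarz inequality now gives the lower bound.
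\end{proof}

Let $\nu^f$ be the unique Gibbs measure on $\Z_+$ when one-site potentials $f$ are added, so that $\nu^0=\nu$. We shall use that
\begin{equation}\label{equiv}
\nu^f\text{ and }\nu^{f'}\text{ are equivalent whenever }\|f-f'\|<\infty .
\end{equation}
To see this, let $G_n$ be the sum $\sum_{j<n}(f_j-f_j')(x_j)$, centred under $\nu^{f'}$. By \eqref{gcb}, $G_n$ converges in $L^2(\nu^{f'})$ to some $G$ and has bounded exponential moments. So $e^{G_n}\to e^G$ in $L^1(\nu^{f'})$. The normalized measure $e^G\nu^{f'}$ satisfies the DLR equations for $f$, and therefore equals $\nu^f$.

\emph{Part (i).} Condition $\mu$ on the past $\xi=(\xi_{-i})_{i\ge1}$. Up to a density bounded above and below, which comes from $\psi$, the conditional law is $\nu^{f^\xi}$, where
\[
f^\xi_j(a)=-\sum_{i\ge1}J(i+j)\,U(\xi_{-i},a).
\]
The $\mu$-mean of $f_j^\xi$ is $\bar f_j=-r_j\bar U$. By Theorem \ref{B}(ii),
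\[
\int\|f^\xi-\bar f\|^2\,d\mu(\xi)\le C\sum_{i\ge1}\sum_{j\ge0}J(i+j)^2<\infty .
\]
So \eqref{equiv} shows that $\mu_+$ is equivalent to $\nu^{\bar f}$. If $\phi$ is neutral or $\alpha>3/2$, then $\|\bar f\|<\infty$. Hence $\mu_+$ is equivalent to $\nu$, and $d\mu_+/d\nu$ is an eigenfunction by Proposition \ref{link}.

Now suppose that $\phi$ is not neutral and $\alpha\le3/2$. Put $F_N=\sum_{j<N}r_j\bar U(x_j)$ and $\Sigma_N=\sum_{j<N}r_j^2$, which tends to infinity. In a large finite volume add the potentials $t\bar f$, with $0\le t\le1$. The $t$-derivative of the mean of $-F_N$ is
\[
\Var F_N+\sum_{j<N\le k}r_jr_k\cov\big(\bar U(x_j),\bar U(x_k)\big).
\]
The variance is at least $c\Sigma_N$ by Lemma \ref{lower}. By Theorem \ref{A}(ii), the second term is at most
\[
Cr_N\sum_{j<N}r_j(N-j)^{1-\alpha}\le CN^{4-3\alpha}=o(\Sigma_N)
\]
in absolute value. Integrate in $t$ and pass to infinite volume. For large $N$, the means of $F_N$ under $\nu$ and $\nu^{\bar f}$ differ by at least $c\Sigma_N$, while both variances are at most $C\Sigma_N$. By Chebyshev's inequality the two measures are mutually singular, and hence so are $\mu_+$ and $\nu$.

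Finally let $h\in L^1(\nu)$ be any eigenfunction, which we may take to be real. Then $\La|h|\ge\lambda|h|$, and both sides have the same integral, so equality holds. Thus each of the positive and negative parts of $h$ is zero or an eigenfunction. By Proposition \ref{link} and uniqueness of the equilibrium state, $h\nu$ is a multiple of $\mu_+$. This gives uniqueness in the equivalent case and non-existence in the singular case.

\emph{Part (ii).} The function $Z_n(x)=\La^n\mathbf 1(x)$ is the partition function on $[-n,-1]$ with a free left end and right boundary condition $x$. The boundary condition contributes the one-site potentials
\[
g^x_i(a)=-\sum_{j\ge0}J(i+j)\,U(a,x_j)\quad\text{at the site }-i,\quad1\le i\le n,
\]
together with $\psi$-terms of bounded total size.

Suppose that $h$ is a continuous eigenfunction. As in part (i), and since $\nu$ has full support, $|h|$ is also one. The zero set of $|h|$ contains the preimages of all its points, so it is empty or dense, and hence empty. It follows that
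\begin{equation}\label{bounded}
\sup_n\sup_{x,x'}|\log Z_n(x)-\log Z_n(x')|<\infty .
\end{equation}

Let $\alpha\le3/2$. Choose letters with $s(a)\ne s(a')$. Then $U(\cdot,a)-U(\cdot,a')$ is not constant, because its values at $a$ and $a'$ differ by $|s(a)-s(a')|^2$. Let $x=aaa\cdots$, $x'=a'a'a'\cdots$ and $x''=aa'aa'\cdots$. By the alternating series estimate, $g_i^{x''}$ differs from $\frac12(g_i^x+g_i^{x'})$ by $O(J(i))$, which is summable. By Lemma \ref{lower}, the logarithm of the partition function is uniformly convex in bounded one-site potentials. Therefore
\[
\log Z_n(x)+\log Z_n(x')-2\log Z_n(x'')\ge c\sum_{j<n}r_j^2-C\longrightarrow\infty,
\]
and \eqref{bounded} fails.

Let $\alpha>3/2$, and let $x,x'$ share their first $k\ge0$ letters. Put $g=g^x-g^{x'}$ and $F=\sum_{i\le n}g_i(\xi_{-i})$, so that $\|g\|^2\le C\sum_{j\ge k}r_j^2$. Let $P_t$ be the measures on $[-n,-1]$ obtained by interpolating linearly between the two boundary conditions. Then
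\[
\log Z_n(x)-\log Z_n(x')=\int_0^1P_t(F)\,dt+O(\theta^k).
\]
On $[-n,-1]$ the measure $\mu$ is an average of Gibbs kernels. The logarithm of the density of any such kernel with respect to $P_t$ is, up to a constant, the sum of a bounded function and of one-site potentials with $\|\cdot\|\le C$; here we use $\sum_jr_j^2<\infty$. Interpolate between $P_t$ and the kernel, and bound the covariance of $F$ with this logarithm by Lemma \ref{lower} and the Cauchy--Schwarz inequality. This gives $|P_t(F)-\mu(F)|\le C\|g\|$. Thus, uniformly in $n$,
\begin{equation}\label{expansion}
\log\frac{Z_n(x)}{Z_n(x')}=-\sum_{i=1}^n\sum_{j\ge0}J(i+j)\big(\bar U(x_j)-\bar U(x_j')\big)+O\Big(\theta^k+\Big(\sum_{j\ge k}r_j^2\Big)^{1/2}\Big).
\end{equation}

If $\phi$ is not neutral, take constant sequences $x,x'$ on which $\bar U$ differs. The double sum then diverges as $n\to\infty$, and \eqref{bounded} fails.

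If $\phi$ is neutral, the double sum vanishes. The functions $\lambda^{-n}Z_n$ have $\nu$-integral one, so by \eqref{expansion} they are equicontinuous and bounded above and below. A uniform limit point $h$ of their Ces\`aro averages is a positive continuous eigenfunction with $\nu(h)=1$. For continuous $g$, the ratio $\La^ng(x)/Z_n(x)$ is the expectation of $g$ under the Gibbs kernel on $[0,n-1]$ with boundary condition $x$. By the proof of Theorem \ref{B} it tends to $\nu(g)$ uniformly in $x$. Hence
\[
\lambda^{-n}\La^ng=h\,\frac{\La^ng/Z_n}{\La^nh/Z_n}\longrightarrow h\,\nu(g)
\]
uniformly. \qed

\section{Final remarks and future directions}\label{sec:final}

For a two-letter alphabet the hypothesis of repulsion is exactly what is needed. A symmetric $U$ that is not repulsive is then, up to one-site terms, the ferromagnetic Dyson coupling, which has a phase transition for large $\beta$ at a suitable field \cite{Dy,FS}. We expect that, on larger alphabets too, every non-repulsive $U$ has a phase transition for some $\psi$ and $\beta$. We have not proved this.

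Lemma \ref{small} is proved by compactness, so our constants are not explicit. It would be interesting to know how the scale $L$ grows as the temperature decreases.

Two extensions remain open. One is to allow $\psi$ with summable variations, for which Lemmas \ref{decay} and \ref{chain} would have to be replaced. The other is the non-summable range $0<\alpha\le1$ with a neutralizing background. There the coefficients in the proof of Lemma \ref{positive} are no longer positive, and a different argument is needed.

\end{document}
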